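\documentclass[11pt]{article}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\oX}{\overline X}
\newcommand{\vp}{\varphi}

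\begin{document}
\title{Exact likelihood and efficient drift estimation for stochastic differential equations with multiplicative fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the drift of a multidimensional equation driven by a fractional Brownian motion with Hurst parameter $H\in(\frac13,1)$ from one continuously observed trajectory. The diffusion matrix depends on the state and need not be injective, so the trajectory does not determine the noise. We prove that, given the trajectory, the noise is Gaussian. This yields the exact likelihood and a closed form for the maximum likelihood estimator, with no stability assumption. For elliptic equations with a confining drift, the estimator is strongly consistent, asymptotically normal and efficient. We identify its two rates of convergence, $T^{1/2}$ and $T^{1-H}$, and the Fisher information.
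\end{abstract}

\textbf{Keywords.} Fractional Brownian motion, multiplicative noise, rough paths, conditionally Gaussian process, maximum likelihood, strong consistency, local asymptotic normality.

\section{Introduction and main results}

Consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=b_\theta(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad b_\theta=b_0+f\theta,\qquad X_0=x_0\in\R^m .
\end{equation}
Here $B$ is a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $H\in(\frac13,1)$. The equation is understood in the Young sense if $H>\frac12$, and in the sense of geometric rough paths otherwise. The index $H$ and the maps $b_0:\R^m\to\R^m$, $f:\R^m\to\R^{m\times l}$ and $\sigma:\R^m\to\R^{m\times d}$ are known. We observe $\{X_t,\,0\le t\le T\}$ and wish to estimate $\theta$, which lies in an open set $\Theta\subset\R^l$. We assume $0\in\Theta$ without loss of generality. We write $\PP_\theta$ for the law of $X$, $\cX_T=\sigma(X_t,t\le T)$, and $A^{tr}$ for the transpose of $A$.

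For constant $\sigma$ and a contractive drift, Hu, Nualart and Zhou \cite{HNZ} proved the strong consistency of the estimator that formally minimizes the $L^2(0,T)$ norm of $\dot X-b_\theta(X)$. That estimator contains a Skorohod integral whose trace term depends on the unknown $\theta$. When $\sigma$ depends on the state, even the likelihood is out of reach of the usual method. Girsanov's theorem gives a density in terms of $B$, and $B$ cannot be recovered from $X$ if $\sigma(x)$ has a kernel. For $H=\frac12$ one replaces $\sigma$ by $(\sigma\sigma^{tr})^{1/2}$. For $H\ne\frac12$ this would change the model, because the unobserved part of the noise at one time is correlated with the observed part at other times.

We show that least squares gives the right answer once the residual is measured in the right norm. Let $\|\vp\|_T$ be the Cameron--Martin norm of $\int_0^\cdot\vp_t\,dt$ for $B$ on $[0,T]$, and put
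\[
\|y\|_{X,T}=\inf\{\|\vp\|_T:\ \sigma(X_t)\vp_t=y_t\text{ on }[0,T]\}.
\]
Minimizing formally $\|\dot X-b_\theta(X)\|_{X,T}$ leads to
\begin{equation}\label{est}
\hat\theta_T=I_T^{-1}S_T,\qquad\text{where}\qquad u^{tr}I_Tu=\|f(X)u\|^2_{X,T},\quad u\in\R^l,
\end{equation}
and $S_T$ is the corresponding inner product of $f(X)$ with $\dot X-b_0(X)$. The latter is defined in \eqref{score} as a limit of explicit sums, which involve the observed path and not $\theta$.

\begin{hypo}\label{h1}
The maps $b_0,f,\sigma$ are smooth, $\sigma(x)$ has constant rank, and the columns of $f(x)$ belong to the range of $\sigma(x)$. For every $\theta\in\Theta$ the solution of \eqref{sde} does not explode.
\end{hypo}

For a deterministic function $c$ we set $B(c)=\int c_t\cdot dB_t$ and $\|c\|_\HH^2=\E B(c)^2$.

\begin{theorem}\label{t1}
Let $H\in(\frac13,1)$ and assume Hypothesis \ref{h1}.
\begin{enumerate}
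\item[(i)] Conditionally on $\cX_T$, the process $\{B_t,t\le T\}$ is Gaussian. For every step function $c$ on $[0,T]$,
\[
\operatorname{Var}\big(B(c)\,\big|\,\cX_T\big)=\inf_\psi\|c-\sigma(X)^{tr}\psi\|_\HH^2,
\]
where $\psi$ runs over the $\R^m$-valued step functions on $[0,T]$.
\item[(ii)] The laws $\PP_\theta$ are equivalent on $\cX_T$, and
\[
\frac{d\PP_\theta}{d\PP_0}\Big|_{\cX_T}=\exp\Big(\theta^{tr}S_T-\tfrac12\theta^{tr}I_T\theta\Big).
\]
Under $\PP_\theta$, the process $S_t-I_t\theta$ is a continuous local martingale with bracket $I_t$.
\end{enumerate}
\end{theorem}

Thus $\hat\theta_T$ is the maximum likelihood estimator. For a scalar parameter this settles the question of consistency, whether or not the equation is ergodic.

\begin{cor}\label{c1}
Assume Hypothesis \ref{h1} and $l=1$. A consistent estimator of $\theta$ exists if and only if $\PP_\theta(I_\infty=\infty)=1$ for all $\theta\in\Theta$. In that case $\hat\theta_T\to\theta$ almost surely, and at the time $\tau_h=\inf\{t:I_t=h\}$ the law of $\hat\theta_{\tau_h}$ is exactly $N(\theta,1/h)$.
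\end{cor}

For the asymptotic theory we add the following conditions.

\begin{hypo}\label{h2}
The maps $b_0,f,\sigma$ are smooth. The matrix $\sigma$ is bounded together with all its derivatives, and $\sigma\sigma^{tr}$ is uniformly positive definite. The functions $b_0,f,\nabla f$ have polynomial growth, and the columns of $f$ are linearly independent functions. For every $\theta\in\Theta$ there is $c>0$ such that
\begin{equation}\label{conf}
\langle b_\theta(x),x\rangle\le-c|x|\big(|x|+|b_\theta(x)|\big)\quad\text{for all large }|x| .
\end{equation}
\end{hypo}

Any $d\ge m$ is allowed, and no contraction is required. Condition \eqref{conf} holds for $x-|x|^2x$, and for every drift of linear growth with $\langle b(x),x\rangle\le C-c|x|^2$. Hypothesis \ref{h2} implies Hypothesis \ref{h1}, by Lemma \ref{l.lyap}.

\begin{theorem}\label{t2}
Let $H\in(\frac13,1)$, assume Hypothesis \ref{h2}, and fix $\theta\in\Theta$. There are non-negative definite matrices $\Sigma$ and $\Lambda$, given in Section \ref{s.info}, such that $J_T=T\Sigma+T^{2-2H}\Lambda$ is invertible and the following statements hold under $\PP_\theta$ as $T\to\infty$.
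\begin{enumerate}
\item[(i)] $\hat\theta_T\to\theta$ almost surely.
\item[(ii)] $J_T^{-1/2}I_TJ_T^{-1/2}\to\mathrm{Id}$ in probability, and $J_T^{1/2}(\hat\theta_T-\theta)$ converges in law to a standard Gaussian vector $\zeta$. In particular, $(\hat\theta_T-\theta)^{tr}I_T(\hat\theta_T-\theta)\to\chi^2_l$ in law.
\item[(iii)] The model is locally asymptotically normal (LAN) at $\theta$ with rate matrix $J_T^{-1/2}$, and $\hat\theta_T$ is efficient. More precisely, let $L$ be a bounded continuous loss with convex symmetric sublevel sets. Every family of estimators $\tilde\theta_T$ satisfies
\[
\lim_{r\to\infty}\liminf_{T\to\infty}\ \sup_{|J_T^{1/2}(\theta'-\theta)|\le r}\E_{\theta'}L\big(J_T^{1/2}(\tilde\theta_T-\theta')\big)\ge\E L(\zeta),
\]
and equality holds for $\hat\theta_T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The rates depend on the geometry of $\sigma$. For $H>\frac12$, we have $\Sigma u=0$ exactly when $fu=\sigma v$ for a constant vector $v$, and these directions are estimated at the slow rate $T^{1-H}$. For $H<\frac12$ the rate $T^{1-H}$ is the fast one. It occurs only through vectors of $\R^d$ that are orthogonal to $\ker\sigma(x)$ for every $x$. For instance, if $m=1$, $d=2$ and $(\sigma_1(x),\sigma_2(x))$ does not have a constant direction, then $\Lambda=0$ and the fast rate disappears.
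\end{remark}

\begin{remark}
Likelihood theory for fractional SDEs has been developed for additive noise. The maximum likelihood estimator was studied in \cite{KLB} for the fractional Ornstein--Uhlenbeck process, and in \cite{TV} for scalar nonlinear equations. Under a contraction condition, the LAN property was proved in \cite{LNT} for $H>\frac12$, and in \cite{Chiba} for $m=1$ and $H\in(\frac14,\frac12)$, where the two rates already appear. Estimators based on discrete data are given in \cite{NT,PTV}. For multiplicative noise, \cite{ACM} constructs an estimator from independent copies of the solution; see \cite{ABP} for a recent survey. To our knowledge, neither the exact likelihood for non-injective $\sigma$ nor an efficient estimator from one trajectory of a multidimensional equation with multiplicative noise was available.

Theorem \ref{t1} is a fractional counterpart of the conditionally Gaussian filtering of Liptser and Shiryaev \cite{LS}. For $H=\frac12$, the independence of the unobserved noise is used by Cherny \cite{Cherny}. Our Haar expansion is in the spirit of \cite{GIP}. The variational formulas for $\Sigma$ are of the type met in stochastic homogenization \cite{JKO}.
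\end{remark}

\begin{remark}
Our results do not cover $H\in(\frac14,\frac13]$, which is treated in \cite{HNZ} for additive noise. The restriction $H>\frac13$ is needed in \eqref{defs}. Theorem \ref{t2} also requires ellipticity, whereas Theorem \ref{t1} does not. We do not study discrete observations.
\end{remark}

Section \ref{s.pre} collects the tools. Theorem \ref{t1} and its corollary are proved in Section \ref{s.cond}, and Theorem \ref{t2} in Section \ref{s.proof}.

\section{Preliminaries}\label{s.pre}

Set $a=H-\frac12$ and fix $\alpha\in(\frac13,H)$. If $H>\frac12$, we take $\alpha$ so close to $H$ that $2\alpha>H+\frac12$ and $\alpha^2>a$. We write $y_{uv}=y_v-y_u$. The letters $C,c$ denote positive constants that may change from line to line; $c$ also denotes an integrand when no confusion can arise.

We use standard facts on rough paths \cite{FH,FV}. The lift $\bB=(B,\BB)$ is the limit of the lifts of the dyadic interpolations of $B$, and $\E\BB^{ij}_{uv}=\frac12\delta_{ij}|v-u|^{2H}$. Its homogeneous H\"older norm $\|\bB\|_{\alpha,J}$ on a compact interval $J$ has Gaussian tails. For $H>\frac12$ this norm is the usual H\"older norm of $B$. Translating the driver by a Lipschitz path $h$ amounts to adding the drift $\sigma(X)\dot h$. If the coefficients of the SDE and $F=(F_1,\dots,F_d)$ belong to $C_b^\infty$, then on $[0,1]$ we have $\|X\|_\alpha\le C(1+\|\bB\|_\alpha^{1/\alpha})$ and
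\begin{equation}\label{taylor}
\int_u^vF(X)\,dB=F(X_u)B_{uv}+\sum_{i,j}\partial_iF_j(X_u)\BB^{ij}_{uv}+O(|v-u|^\beta).
\end{equation}
Here $\partial_i$ is the derivative along the $i$th column of $\sigma$, $\beta=\min(3\alpha,1+\alpha)>1$, and the implicit constant has moments of all orders.

Next we describe the Hilbert spaces. We have
\[
\|c\|_\HH^2=\frac{c_H}{2\pi}\int_\R|\hat c(\lambda)|^2|\lambda|^{-2a}d\lambda,\qquad c_H=\Gamma(2H+1)\sin\pi H .
\]
For the pairing $(c,\vp)=\int c\cdot\vp\,dt$, the dual norm is $\|\vp\|_\R^2=(2\pi c_H)^{-1}\int|\hat\vp|^2|\lambda|^{2a}d\lambda$. Let $\HH_T$ be the completion of the step functions supported in $[0,T]$, and let $\cH_T$ be its dual. The norm of $\cH_T$ is $\|\cdot\|_T$, and $\|\vp\|_T$ is the least norm $\|\cdot\|_\R$ of an extension of $\vp$. By self-similarity,
\[
\|c\|_\HH=T^H\|c(T\cdot)\|_\HH,\qquad\|\vp\|_T=T^{1-H}\|\vp(T\cdot)\|_1 .
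\]
Let $\cR:\HH_T\to\cH_T$ be the Riesz isometry. Away from the support of $c$,
\begin{equation}\label{kernel}
\cR c(t)=\alpha_H\int c_r|t-r|^{2H-2}dr,\qquad\alpha_H=H(2H-1).
\end{equation}

Let $\cW^r$, $|r|<\frac12$, be the $L^2$-Sobolev space of order $r$ on $(0,1)$. Up to equivalent norms, $\HH_1=\cW^{-a}$ and $\cH_1=\cW^a$. We use three classical facts.
\begin{enumerate}
\item[(S1)] If $h_I$ are the $L^2$-normalized Haar functions, then
$\|c\|^2_{\cW^r}\asymp|(c,1)|^2+\sum_I|I|^{-2r}|(c,h_I)|^2$. See \cite{Triebel}.
\item[(S2)] Indicators of intervals, and $\alpha'$-H\"older functions with $\alpha'>|r|$, are bounded multipliers of $\cW^r$. The left-point dyadic step approximations of such a H\"older function converge in $\cW^r$, at a rate controlled by its H\"older norm. By scaling, if $\vp$ is supported in an interval $J$, then
\[
\|y\vp\|\le C\big(\sup\nolimits_J|y|+|J|^\alpha\|y\|_{\alpha,J}\big)\|\vp\|
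\]
for the norms of both $\HH_1$ and $\cH_1$. Also $\|\one_J\|_1\le C|J|^{1-H}$.
\item[(S3)] If $H<\frac12$, then $\cR c(t)=|\alpha_H|\int_\R(c_t-c_r)|t-r|^{2H-2}dr$ is the fractional Laplacian with zero exterior condition. It is an isomorphism from $\cW^r$ onto $\cW^{r+2a}$ for $-a\le r<\frac12$. See \cite{Eskin,Grubb}.
\end{enumerate}

We recall Girsanov's theorem for fBm \cite{DU,Nualart}. There are a Brownian motion $W$, with the same filtration as $B$, and a causal operator $\mathcal K$ with $\|\mathcal K\vp\|_{L^2(0,t)}=\|\vp\|_t$ for all $t$, having the following properties. For adapted $\vp$ put
\[
M_T(\vp)=\int_0^T(\mathcal K\vp)_t\cdot dW_t .
\]
Then $M_T(\cR c)=B(c)$ for deterministic $c\in\HH_T$. If $\exp(M_T(\vp)-\frac12\|\vp\|_T^2)$ has mean one, then $B-\int_0^\cdot\vp$ is an fBm on $[0,T]$ under the measure with this density. By causality, $M_T(\xi\vp)=\xi M_T(\vp)$ if $\vp$ vanishes before a time $t$ at which the scalar random variable $\xi$ is known.

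\begin{lemma}\label{l.corr}
Let $J,J'$ be intervals of length at most $\ell$, at distance $\Delta\ge\ell$. The correlation between a square integrable functional of the increments of $B$ in $J$ and one of the increments in $J'$ is at most $C(\ell/\Delta)^{2-2H}$ in absolute value.
\end{lemma}

\begin{proof}
By the theorem of Kolmogorov and Rozanov \cite{KR}, it suffices to consider linear functionals $B(c)$ and $B(c')$. By scaling, take $\ell=1$. On $J\times J'$ the kernel in \eqref{kernel} and its derivatives are $O(\Delta^{2H-2})$. Apply in each variable the bound $|(c,\vp)|\le C\|c\|_\HH\|\vp\|_{C^1}$, which holds on unit intervals.
\end{proof}

\begin{lemma}\label{l.sums}
Let $t_k=k2^{-n}$ and $\zeta_k=\BB_{t_kt_{k+1}}-\E\BB_{t_kt_{k+1}}$. If $y$ is a process with $\alpha$-H\"older paths and $J$ is a dyadic interval, then $\sum_{t_k\in J}y_{t_k}\zeta_k\to0$ in probability.
\end{lemma}

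\begin{proof}
For $H>\frac12$ we simply have $\E\sum_k|\zeta_k|\le C2^{n(1-2H)}$. Let $H\le\frac12$ and, say, $J=[0,1)$. Put $\zeta(I)=\sum_{t_k\in I}\zeta_k$. Lemma \ref{l.corr}, or independence if $H=\frac12$, gives $\|\zeta(I)\|_{L^2}\le C2^{-2nH}(2^n|I|)^{1/2}$. Let $I^+$ be the right half of $I$, and let $y_I$ be the increment of $y$ over the left half. Then
\[
\sum_ky_{t_k}\zeta_k=y_0\,\zeta(J)+\sum_{j<n}\ \sum_{|I|=2^{-j}}y_I\,\zeta(I^+).
\]
This is bounded by $|y_0|+\|y\|_\alpha$ times a random variable whose mean is at most
\[
C\sum_{j\le n}2^{j(1-\alpha)}2^{-2nH}2^{(n-j)/2}\le C2^{n(1-\alpha-2H)}\to0 .\qedhere
\]
\end{proof}

\section{The conditional law of the noise}\label{s.cond}

Let $\sigma^+$ be the Moore--Penrose inverse of $\sigma$. Put $g=\sigma^+f$ and $\Pi=1-\sigma^+\sigma$, so that $\Pi(x)$ is the orthogonal projection onto $\ker\sigma(x)$. These maps are smooth because the rank is constant. We also write $\Pi$ and $g$ for the paths $\Pi(X_t)$ and $g(X_t)$.

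By (S2), $\Pi$ is a bounded idempotent on $\HH_T$ and on $\cH_T$. The shifts of the noise that do not affect the trajectory form the closed subspace
\[
\cN=\Pi\cH_T=\{\vp\in\cH_T:\sigma(X)\vp=0\},\qquad\text{and}\qquad\cN^\perp=\cR(1-\Pi)\HH_T .
\]
Let $Q$ and $P=1-Q$ be the orthogonal projections of $\cH_T$ onto $\cN$ and $\cN^\perp$. They are $\cX_T$-measurable, and
\begin{equation}\label{dual}
u^{tr}I_Tu=\|Pgu\|_T^2=\sup\big\{2(c,gu)-\|c\|_\HH^2:\ c\in\HH_T,\ \Pi c=0\big\}.
\end{equation}
The spaces $(1-\Pi)\HH_t$ increase with $t$. They do so continuously, since multiplication by $\one_{[0,t]}$ is strongly continuous in $t$ on $\HH_T$. Hence $I_t$ is continuous and non-decreasing.

We make two reductions. By rescaling time we take $T=1$, and we drop $T$ from the notation. Next, compose $b_0,f,\sigma$ with a smooth bounded map with bounded derivatives that equals the identity on a large ball. This preserves Hypothesis \ref{h1}. It does not alter the solution on the event that $X$ stays inside the ball, and this event is determined by $X$. We may therefore assume, until the last paragraph of the proof of Theorem \ref{t1}, that all coefficients belong to $C_b^\infty$. We work under $\theta=0$.

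Let $\vp=F(X)e$, with $F\in C_b^\infty$ and $e$ a deterministic dyadic step function. Then Novikov's condition holds for $M(\vp)$. Indeed, $\|\vp\|_1$ is bounded if $H\le\frac12$. If $H>\frac12$, choose $\alpha'\in(a,\alpha^2)$. Interpolating between the supremum norm and the $\alpha$-H\"older norm gives $\|\vp\|_1^2\le C(1+\|B\|_\alpha^{2\alpha'/\alpha^2})$, and the exponent is less than $2$.

The proof splits $B$ into a conditionally Gaussian part along $\cN$ and a remainder. The main task is to show that the remainder is a function of $X$.

\begin{lemma}\label{l.G}
To every $X$-measurable random element $k$ of $\cN$ one can associate a random variable $G(k)$ with the following properties. The map $G$ is linear over $X$-measurable scalars. Given $X$, the variables $G(k)$ are jointly centered Gaussian with variances $\|k\|_1^2$. Finally, $G(\Pi e)=M(\Pi e)$ for deterministic $e\in\cH$.
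\end{lemma}

\begin{proof}
Let $e$ be a dyadic step function. Under the measure with density $\exp(M(\Pi e)-\frac12\|\Pi e\|_1^2)$, the process $B-\int_0^\cdot\Pi e$ is an fBm. Since $\sigma\Pi=0$, the path $X$ solves the same equation with this driver. So the law of $X$ is unchanged, that is,
\[
\E\big[\exp M(\Pi e)\,\big|\,X\big]=\exp\big(\tfrac12\|\Pi e\|_1^2\big).
\]
Let $e$ range over the countably many dyadic step functions with rational values. We conclude that, given $X$, the variables $M(\Pi e)$ are jointly centered Gaussian, with the inner product of $\cH$ as covariance. The elements $\Pi e$ are dense in $\cN$, so $G$ is defined by isometry, using a Gram--Schmidt basis. The last identity extends to all $e\in\cH$ by (S2).
\end{proof}

For $\vp$ adapted to the filtration of $X$, put $D(\vp)=M(\vp)-G(Q\vp)$. Lemma \ref{l.G} and Burkholder's inequality give, for $q\ge2$ and deterministic $e\in\cH$,
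\begin{equation}\label{D}
D(\Pi e)=0,\qquad\E|D(\vp)|^q\le C_q\,\E\|\vp\|_1^q .
\end{equation}

We compare the remainder with the process
\[
Z_t=\int_0^t\sigma^+(X_r)\big(dX_r-b_0(X_r)dr\big)=\int_0^t(1-\Pi(X_r))\,dB_r .
\]
This process is a function of $X$. Indeed, by \eqref{taylor}, the difference between $\int_u^v\sigma^+(X)dX$ and the trapezoid $\frac12(\sigma^+(X_u)+\sigma^+(X_v))X_{uv}$ is, up to $O(|v-u|^\beta)$, a smooth function of $X_u$ applied to the antisymmetric part of $\BB_{uv}$. By Lemma \ref{l.sums}, the dyadic trapezoid sums converge to the integral in probability. See \cite{LST} for a general study of such sums.

Fix an exponent $s$ such that
\begin{equation}\label{defs}
s=-a\quad\text{if }H>\tfrac12,\qquad\qquad1-2\alpha<s<\alpha\quad\text{if }H\le\tfrac12 .
\end{equation}
In both cases $s>1-2\alpha$ and $s\ge-a$. Moreover $|s|$ and $|s+2a|$ are smaller than $\min(\alpha,\frac12)$, and $\cR:\cW^s\to\cW^{s+2a}$ is an isomorphism. For a dyadic step function $c$, define
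\[
V(c)=B(c)-Z(c)-G(Q\cR c),\qquad\text{where }Z(c)=\int c\cdot dZ .
\]

\begin{prop}\label{p.V}
Almost surely, $V$ extends to a bounded linear functional on $\cW^s$, and $V((1-\Pi)c)=0$ for all $c\in\cW^s$.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_d$ be the canonical basis of $\R^d$. For a scalar function $h$, we write $V(h)$ for the vector $(V(he_j))_j$, and likewise for the other functionals.

\emph{Step 1.} We claim that, for every Haar function,
\begin{equation}\label{haar}
\|V(h_I)\|_{L^2(\Omega)}\le C|I|^{2\alpha-1/2}.
\end{equation}
Let $\Pi_I$ be the value of $\Pi$ at the left endpoint of $I$. Since $B(h_I)=M(\cR h_I)$,
\[
V(h_I)=(1-\Pi_I)(B-Z)(h_I)-\Pi_IZ(h_I)-(1-\Pi_I)G(Q\cR h_I)+\Pi_ID(\cR h_I).
\]
By \eqref{taylor}, $Z_{uv}=(1-\Pi_I)B_{uv}+O(|I|^{2\alpha})$ for $u,v\in I$. So the first two terms are $O(|I|^{2\alpha-1/2})$ in $L^2(\Omega)$.

Since $Q\cR(1-\Pi)=0$, the $j$th component of $(1-\Pi_I)G(Q\cR h_I)$ equals $G(Q\cR(\Pi-\Pi_I)h_Ie_j)$. By (S2) and $\|h_I\|_\HH\asymp|I|^a$, its $L^2(\Omega)$ norm is $O(|I|^{\alpha+a})$.

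In the last term $\cR h_I$ is not localized, and we must keep the integrands adapted. Let $J_i=\{t\in[0,1]:\operatorname{dist}(t,I)\le2^i|I|\}$ for $i\ge0$, and let $J_{-1}=\emptyset$. Write $\cR h_I=\sum_i\vp_i$, where $\vp_i=\one_{J_i\setminus J_{i-1}}\cR h_I$. By \eqref{kernel} and $\int h_I=0$, on $J_i\setminus J_{i-1}$ with $i\ge1$ we have
\[
|\cR h_I|+2^i|I|\,|(\cR h_I)'|\le C|I|^{3/2}(2^i|I|)^{2H-3}.
\]
Hence (S2) gives $\|\vp_i\|_1\le C|I|^a2^{i(H-2)}$ for all $i\ge0$. Let $\Pi_i$ be the value of $\Pi$ at the left endpoint of $J_i$. By causality and the identity in \eqref{D},
\[
e_j\cdot\Pi_ID(\vp_i)=e_j\cdot(\Pi_I-\Pi_i)D(\vp_i)+D\big((\Pi_i-\Pi)\vp_ie_j\big).
\]
The last integrand is adapted. By \eqref{D}, (S2) and H\"older's inequality, both terms have $L^2(\Omega)$ norm at most $C(2^i|I|)^\alpha\|\vp_i\|_1$. The sum over $i$ is $O(|I|^{\alpha+a})$. As $\alpha+a\ge2\alpha-\frac12$, this proves \eqref{haar}.

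Since $s>1-2\alpha$, it follows that $\E\sum_I|I|^{2s}|V(h_I)|^2<\infty$. By (S1), $V$ is almost surely bounded on $\cW^s$.

\emph{Step 2.} Let $e$ be a dyadic step function, and let $c^n$ be the left-point step approximation of $(1-\Pi)e$ on the grid $t_k=k2^{-n}$. Then $V(c^n)\to V((1-\Pi)e)$. Also $G(Q\cR c^n)\to0$ in probability, because $\|Q\cR c^n\|_1\to0$. Since $B-Z=\int\Pi\,dB$, formula \eqref{taylor} gives
\[
(B-Z)(c^n)=\sum_k\sum_{i,j}e_{t_k}\cdot\big[(1-\Pi)(\partial_i\Pi)\big](X_{t_k})\,e_j\;\BB^{ij}_{t_kt_{k+1}}+o(1).
\]
By Lemma \ref{l.sums}, we may replace $\BB^{ij}_{t_kt_{k+1}}$ by its mean, which is a multiple of $\delta_{ij}$. The sum then vanishes. Indeed, differentiating $\Pi^2=\Pi$ gives $(1-\Pi)\partial_i\Pi=(\partial_i\Pi)\Pi$. Moreover
\[
\sum_i(\partial_i\Pi)\Pi e_i=\sum_j\Big(\sum_i\Pi_{ij}\partial_i\Pi\Big)e_j=0,
\]
because the inner sum is the derivative of $\Pi$ along $\sigma\Pi e_j=0$. Thus $V((1-\Pi)e)=0$ almost surely, and we conclude by density.
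\end{proof}

The functional $V$ is only known to be bounded on $\cW^s$. So we need the decomposition $\cH=\cN^\perp\oplus\cN$ to preserve regularity.

\begin{lemma}\label{l.fred}
Almost surely, every $\vp\in\cW^{s+2a}$ satisfies $Q\vp\in\cW^{s+2a}$ and $\cR^{-1}P\vp\in(1-\Pi)\cW^s$.
\end{lemma}

\begin{proof}
If $H>\frac12$, then $\cW^s=\HH_1$ and there is nothing to prove. If $H=\frac12$, then $\cR$ is the identity and $Q=\Pi$. Let $H<\frac12$, and consider on $\cW^s$ the operator
\[
\mathcal T=(1-\Pi)+\cR^{-1}\Pi\cR=1+\cR^{-1}(\Pi\cR-\cR\Pi).
\]
By (S3), the commutator has kernel $K(t,r)=\alpha_H(\Pi(X_t)-\Pi(X_r))|t-r|^{2H-2}$. Put $\kappa=\alpha+2H-1\in(0,1)$. We have $|K(t,r)|\le C|t-r|^{\kappa-1}$. For $|t-r|\ge2h$ we also have
\[
|K(t+h,r)-K(t,r)|\le Ch^\alpha|t-r|^{2H-2}+Ch|t-r|^{\kappa-2}.
\]
Therefore the integral of $|K(t+h,r)-K(t,r)|$ in either variable is $O(h^\kappa)$. By Schur's test, the commutator maps $L^2$ boundedly into $\cW^r$ for all $r<\kappa$. Since $s+2a<\kappa$, it is compact from $\cW^s$ to $\cW^{s+2a}$. So $\mathcal T-1$ is compact.

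For $c\in\cW^s$, the identity $\cR\mathcal Tc=\cR(1-\Pi)c+\Pi\cR c$ is a decomposition along $\cN^\perp\oplus\cN$. If $\mathcal Tc=0$, both terms vanish, and $\|c\|_\HH^2=(\Pi c,\cR c)=(c,\Pi\cR c)=0$. By the Fredholm alternative, $\mathcal T$ is invertible. Take $c=\mathcal T^{-1}\cR^{-1}\vp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Step 1: the pairing with $\dot Z$.} We define a quantity $Z[\vp]$, which plays the role of $\langle\dot Z,\vp\rangle_{\cH}$, for three classes of integrands. For each class it is a function of $X$, and
\begin{equation}\label{split}
M(\vp)=G(Q\vp)+Z[\vp]+V(\cR^{-1}\vp).
\end{equation}

First let $\vp\in\cW^{s+2a}$ be deterministic, and let $c_n$ be the dyadic averages of $\cR^{-1}\vp$. They converge in $\cW^s$, so $B(c_n)$, $G(Q\cR c_n)$ and $V(c_n)$ converge in probability. Hence $Z[\vp]=\lim Z(c_n)$ exists, and \eqref{split} holds.

Next, extend $Z[\cdot]$ linearly to dyadic step functions with $X$-measurable values. By causality, \eqref{split} holds for those whose value on each interval is known at its left endpoint.

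Finally, let $\vp=F(X)e$, with $F\in C_b^\infty$ and $e$ a dyadic step function. Its left-point approximations $\vp^n$ converge in $L^2(\Omega;\cW^{s+2a})$. So the other three terms of \eqref{split} converge. Hence $Z[\vp]=\lim Z[\vp^n]$ exists in probability, and \eqref{split} holds.

\emph{Step 2: measurability of the remainder.} For $\vp=\Pi e$, identity \eqref{split} and Lemma \ref{l.G} give
\[
V(\cR^{-1}\Pi e)=-Z[\Pi e].
\]
Now let $\vp$ be in any of the three classes, and put $k=Q\vp$. By Proposition \ref{p.V} and Lemma \ref{l.fred}, $V(\cR^{-1}\vp)=V(\cR^{-1}k)$ and $k=\Pi k\in\cW^{s+2a}$. Approximating $k$ by its dyadic averages, we obtain $M(\vp)=G(Q\vp)+S(\vp)$, where
\begin{equation}\label{score}
S(\vp)=Z[\vp]-\lim_{n\to\infty}\sum_{|I|=2^{-n}}\ \sum_{j=1}^d2^n\,(\one_Ie_j,Q\vp)\;Z[\Pi\one_Ie_j].
\end{equation}
The right-hand side depends on $X$ only. We define $S_T=(S(g_1),\dots,S(g_l))^{tr}$, where $g_i$ are the columns of $g$.

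\emph{Step 3: conditional law and likelihood.} For $c\in\cW^s$ we have $B(c)=G(Q\cR c)+S(\cR c)$. This proves (i), because $\|Q\cR c\|_1$ is the distance in $\HH_1$ from $c$ to $(1-\Pi)\HH_1$, which is the closure of the set of all $\sigma(X)^{tr}\psi$. The same argument applies with $b_\theta$ in place of $b_0$.

Since $\sigma g=f$, Girsanov's theorem and Lemma \ref{l.G} give
\[
\frac{d\PP_\theta}{d\PP_0}\Big|_{\cX_T}=\E\Big[e^{M(g\theta)-\frac12\|g\theta\|_1^2}\,\Big|\,X\Big]
=e^{\theta^{tr}S_T+\frac12\|Qg\theta\|_1^2-\frac12\|g\theta\|_1^2}=e^{\theta^{tr}S_T-\frac12\theta^{tr}I_T\theta}.
\]

\emph{Step 4: the martingale property.} Fix $u\in\R^l$, and write $s_t=u^{tr}S_t$ and $i_t=u^{tr}I_tu$. Given $\cX_t$, the variable $M_t(gu)$ is Gaussian with mean $s_t$ and variance $\|gu\|_t^2-i_t$. Conditioning the corresponding martingales built from $M_t(gu)$, we see that
\[
s_t,\qquad s_t^2-i_t,\qquad\exp\big(\lambda s_t-\tfrac12\lambda^2i_t\big),\quad\lambda\in\R,
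\]
are martingales for $(\cX_t)$. Since $i$ is continuous, $s$ is continuous in $L^2$ and has a c\`adl\`ag version.

Between the times at which $i$ reaches $j\varepsilon$ and $(j+1)\varepsilon$, the process $s$ moves by more than $\eta$ with probability at most $2e^{-\eta^2/2\varepsilon}$. This is the maximal inequality for the exponential martingales. Summing over $j\le K/\varepsilon$ and letting $\varepsilon\to0$ shows that $s$ has no jumps. So $S$ is a continuous martingale with bracket $I$.

We now remove the truncation. The limits defining $S_T$ for two truncations agree on the event that $X$ stays inside the smaller ball. By non-explosion these events exhaust every $\PP_\theta$. This gives (i), the likelihood formula, and the local martingale property under $\PP_0$. Finally, apply the result with $b_\theta$ in place of $b_0$. Comparing the two expressions for $d\PP_{\theta+u}/d\PP_\theta$ identifies the new local martingale as $S_t-I_t\theta$.
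\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Under $\PP_\theta$, the process $S_t-I_t\theta$ is a Brownian motion run with the clock $I_t$. If $I_\infty=\infty$ almost surely, this gives both statements on $\hat\theta$. On $\{I_\infty<\infty\}$, the likelihood ratio between $\theta'$ and $\theta$ has a positive finite limit. If this event has positive $\PP_\theta$-probability, then $\PP_\theta$ and $\PP_{\theta'}$ are not mutually singular on $\cX_\infty$, which rules out a consistent estimator.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s.proof}

We assume Hypothesis \ref{h2}, fix $\theta$, and write $b=b_\theta$. In this section the fBm is two-sided.

\subsection{Estimates of the solution and mixing}

Put $p=1/\alpha$ and $U(x)=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{l.lyap}
The solution is global. There is $\rho<1$ such that, for all $t\ge0$,
\begin{equation}\label{lyap}
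U(X_{t+1})\le\rho\,U(X_t)+C\big(1+\|\bB\|_{\alpha,[t,t+1]}^p\big).
\end{equation}
For every $q$, we have $\sup_t\|X_t\|_{L^q}<\infty$ and $\|X_t-X_r\|_{L^q}\le C_q|t-r|^\alpha$.
\end{lemma}

\begin{proof}
Let $F\in C_b^\infty$, and let $w(J)$ be the homogeneous $p$-variation norm of $\bB$ on $J$. Suppose first that $w=w(J)\le1$ and $\int_J|b(X)|\le1$. The pair $(X,w^{-1}\int F(X)dB)$ solves an equation driven by $(\int b(X)dt,B/w)$. Its vector fields are bounded in $C_b^\infty$, and the $p$-variation norm of its driver is bounded, both uniformly in $w$. The a priori estimate \cite[Theorem 10.14]{FV} gives $|\int_JF(X)dB|\le Cw$.

A general interval $J$ splits into at most $1+\int_J|b(X)|+w(J)^p$ such intervals. By H\"older's inequality and the superadditivity of $w^p$,
\begin{equation}\label{int}
\Big|\int_JF(X)dB\Big|\le Cw(J)\Big(1+\int_J|b(X_r)|dr+w(J)^p\Big)^{1-1/p}.
\end{equation}

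By \eqref{conf}, $\nabla U\cdot b\le C-c(U+|b|)$. Apply \eqref{int} to $F=(\nabla U)^{tr}\sigma$ and use Young's inequality. For $t\le u\le v\le t+1$ we obtain
\[
U(X_v)+c\int_u^v(U+|b|)(X_r)dr\le U(X_u)+K,\qquad K=C\big(1+\|\bB\|^p_{\alpha,[t,t+1]}\big).
\]
This excludes explosion. It also gives $\int_t^{t+1}U(X_r)dr\ge U(X_{t+1})-K$, and hence \eqref{lyap} with $\rho=(1+c)^{-1}$. The moment bounds follow from these two inequalities and from \eqref{int} with $F=\sigma$.
\end{proof}

The ergodic theory of \eqref{sde} is developed in \cite{Hairer,HP,DPT}. The rate $t^{-1/8+\varepsilon}$ of \cite{DPT} concerns invertible $\sigma$ and is too slow for our purpose. We prove what we need, without trying to optimize the exponents.

\begin{prop}\label{p.mix}
There are $\gamma>0$ and a stationary ergodic process $\{\oX_t,t\in\R\}$, with $\oX_0$ of full support, such that
\begin{equation}\label{tv}
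\|\operatorname{Law}(X_{t+\cdot})-\operatorname{Law}(\oX|_{[0,\infty)})\|_{TV}\le Ce^{-ct^\gamma}.
\end{equation}
If $H<\frac12$ and $F$ is a continuous function of polynomial growth with $\E F(\oX_0)=0$, then
\begin{equation}\label{cov}
|\E F(X_t)F(X_r)|\le C(1+|t-r|)^{-1-\varepsilon}
\end{equation}
for some $\varepsilon>0$, and the same bound holds for $\oX$.
\end{prop}

\begin{proof}
\emph{Step 1: a minorization.} Let $\Phi(x,\eta,\mathbf w)$ be the value at time $1$ of the solution of $dy=\eta b(y)dt+\sigma(y)d\mathbf w$, $y_0=x$. Fix $R>0$ and $z\in\R^m$. We claim that there are $\varepsilon,c,K>0$ and smooth paths $\phi_1,\dots,\phi_n$, whose derivatives have compact support in $(0,1)$, with the following property. If $|x|\le R$, $\eta\le\varepsilon$ and $\|\mathbf w\|_\alpha\le\varepsilon$, then the image of Lebesgue measure on $\{|v|\le K\}$ under
\[
v\longmapsto\Phi\Big(x,\eta,\mathbf w+\sum_iv_i\phi_i\Big)
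\]
dominates $c$ times Lebesgue measure on the ball of radius $c$ around $z$.

To see this, take $\eta=0$ and $\mathbf w=0$. Let $y_t=x+\chi(t)(z'-x)$, where $\chi$ goes smoothly from $0$ to $1$ and is constant near the endpoints. The control $\int\sigma^+(y)dy$ steers $x$ to $z'$. Take as $\phi_i$ this control and its derivatives in $z'$, at $z'=z$. The map above is then a submersion at a preimage of $z$. The map and its derivative in $v$ are jointly continuous in $(x,\eta,\mathbf w,v)$; see \cite[Chapter 11]{FV}. The claim follows from the inverse function theorem with parameters and a finite covering of $\{|x|\le R\}$.

\emph{Step 2: a coupling.} Let $X^r$ be the solution started from $x_0$ at time $r$, and let $r,r'\le0$. We construct two fBms $B$ and $\tilde B$, with the same increments on $(-\infty,0]$ and on $[T,\infty)$, such that
\begin{equation}\label{couple}
\PP\big(X^r_T(B)\ne X^{r'}_T(\tilde B)\big)\le Ce^{-cT^\gamma}.
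\end{equation}

Fix $p_1>0$ with $2p_1^{1/8}\le e^{-1}$. Choose $R_0$ such that $\sum_{j\ge1}\rho^j\|\bB\|^p_{\alpha,[-j,1-j]}\le R_0$ with probability at least $1-p_1/2$. By \eqref{lyap}, there is $R$ such that, for all $t$ and $N$, we have $|X_t|\le R$ whenever
\begin{equation}\label{good}
\sum_{j=1}^N\rho^j\|\bB\|^p_{\alpha,[t-j,t+1-j]}\le R_0
\end{equation}
and $\rho^NU(X_{t-N})\le1$. Apply Step 1 with this $R$. Then fix $\eta\le\min(\varepsilon,1)$ such that $\|\bB(\eta\,\cdot)\|_{\alpha,[0,1]}\le\varepsilon$ with probability at least $1-p_1/2$.

Let $T$ be large and $N=\lfloor T^\gamma\rfloor$. Take times $t_1<\dots<t_N$ in $[T/2,T-1]$, spaced at least $\Delta=T/3N$ apart. Let $\phi_{ik}$ be $\phi_i$ transported to the window $[t_k,t_k+\eta]$, and extended so as to be constant on either side. The Fourier transform of $|\lambda|^{2H-1}$ is $O(|t|^{-2H})$ away from the origin. So the Cameron--Martin inner products between different windows are $O(\Delta^{-2H})$. If $\gamma$ is small, the Gram matrix of the $\phi_{ik}$ is therefore bounded by a constant $\varkappa^{-2}$ independent of $T$. Equivalently, the covariance of $B$ dominates that of the sum below, and we can write
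\[
B=B'+\varkappa\sum_{i,k}\xi_{ik}\phi_{ik},
\]
with independent standard Gaussian vectors $\xi_k=(\xi_{ik})_i$ that are independent of $B'$.

We define $\tilde B$ with the same $B'$ and with vectors $\tilde\xi_k$, chosen window by window. If the two solutions have already met, take $\tilde\xi_k=\xi_k$. Otherwise, conditionally on $B'$ and on the previous windows, couple two standard Gaussian vectors $\xi_k,\tilde\xi_k$ so that the solutions agree at time $t_k+\eta$ with maximal probability. Then $\tilde B$ is an fBm.

Call window $k$ good for $B$ if \eqref{good} holds at $t=t_k$ and the increments of $\bB$ in the window, rescaled to $[0,1]$, have norm at most $\varepsilon$. This fails with probability at most $p_1$. It depends only on the increments in $[t_k-N,t_k+1]$. If $\gamma$ is small, then $N(N/\Delta)^{2-2H}\to0$. By Lemma \ref{l.corr}, the joint covariance of these $N$ blocks is then at most twice its block diagonal part. For jointly Gaussian blocks $Y_k$ with this property,
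\[
\E\prod_kF_k(Y_k)\le\prod_k\|F_k(Y_k)\|_{L^2}\qquad\text{for all }F_k\ge0 .
\]
This is \cite[Theorem 1]{CDP}, extended to infinite dimensional blocks by martingale convergence. Hence the probability that at least $N/4$ windows are not good for $B$ is at most $2^Np_1^{N/8}\le e^{-N}$. The same holds for $\tilde B$. It also holds for the number of windows with $|\xi_k|>K'$, if $K'$ is large. By Lemma \ref{l.lyap}, both solutions satisfy $\rho^NU(X_{t_k-N})\le1$ for all $k$, except with probability $CN\rho^N$.

Outside these events there are at least $N/4$ windows in which both solutions start in $\{|x|\le R\}$ and
\[
B'=\mathbf w-\varkappa\sum_iv_i\phi_{ik},\qquad|v|\le K',
\]
with $\mathbf w$ of rescaled norm at most $\varepsilon$. This is a condition on $B'$ and on the two starting points. When it holds, the Gaussian density of $\varkappa(\xi_k-v)$ is bounded below on the ball of radius $K$. By Step 1, the conditional probability of meeting in this window is then at least some $p_0>0$. The probability that $N/4$ such attempts all fail is at most $(1-p_0)^{N/4}$. This proves \eqref{couple}.

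\emph{Step 3: conclusion.} By \eqref{couple} and the stationarity of the increments of $B$, the laws of $X_{t+\cdot}$ form a Cauchy family in total variation. Their limit is shift invariant. It defines $\oX$ and satisfies \eqref{tv}. By Fatou's lemma, $\oX$ obeys the moment bounds of Lemma \ref{l.lyap}. Step 1, applied in one window, shows that any neighborhood of $z$ is charged at arbitrarily large times with probability bounded below. So $\oX_0$ has full support.

Let $F,F'$ be bounded functionals of the path on $[r,r+L]$ and $[t,t+L]$, and let $L\le\ell\le(t-r)/3$. Apply \eqref{couple} on $[t-\ell,t]$ to replace $X$ by $X^{t-\ell}$ in $F'$. This leaves $F$ unchanged. If $r>\ell$, apply it next on $[r-\ell,r]$ to replace $X$ by $X^{r-\ell}$ in $F$. This leaves $X^{t-\ell}$ unchanged. Lemma \ref{l.corr} now gives
\[
|\operatorname{Cov}(F,F')|\le C\big(e^{-c\ell^\gamma}+(\ell/(t-r))^{2-2H}\big).
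\]
By the Cauchy--Schwarz inequality, the same holds for functions of $X_r$ and $X_t$ of polynomial growth. Take $\ell=(t-r)^\delta$ with $\delta$ small. Letting $r\to\infty$ shows that $\oX$ is mixing, hence ergodic. If $H<\frac12$, then $2-2H>1$, and together with \eqref{tv} we obtain \eqref{cov}.
\end{proof}

By \eqref{tv}, shift invariant events have the same probability for $X$ and $\oX$. So the almost sure ergodic theorem holds for $X$.

\subsection{Asymptotics of the information}\label{s.info}

For $H=\frac12$ we have $I_T=\int_0^Tg^{tr}g\,dt$, and we set $\Sigma=\E\,g^{tr}g(\oX_0)$ and $\Lambda=0$.

Let $H\ne\frac12$ and $\nu=|a|$. For an interval $J$, put
\[
[\xi]_J^2=C_H\iint_{J\times J}\frac{|\xi_t-\xi_r|^2}{|t-r|^{1+2\nu}}\,dt\,dr .
\]
The constant $C_H$ is chosen so that $[\cdot]_\R=\|\cdot\|_\R$ if $H>\frac12$, and $[\cdot]_\R=\|\cdot\|_\HH$ if $H<\frac12$. Let $\tau_t$ be the shift on the path space of $\oX$, and let $\mathcal L$ be the space of square integrable $\R^d$-valued functionals of $\oX$. For $\xi\in\mathcal L$, put
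\[
\cE(\xi)=2C_H\int_0^\infty\E|\xi\circ\tau_r-\xi|^2\,r^{-1-2\nu}dr .
\]
This is a multiple of $\int|\lambda|^{2\nu}\mu_\xi(d\lambda)$, where $\mu_\xi$ is the spectral measure of $\xi\circ\tau_t$. Let $\lambda_H=\|1\|_1^2$, so that $\|v\|_T^2=\lambda_HT^{2-2H}|v|^2$ for constant $v$. The matrices of Theorem \ref{t2} are defined as follows.

\smallskip
\emph{If $H>\frac12$,}
\begin{equation}\label{S+}
u^{tr}\Sigma u=\inf\{\cE(\xi):\ \xi\in\mathcal L,\ \sigma(\oX_0)\xi=f(\oX_0)u\}.
\end{equation}
We will show that $\ker\Sigma$ consists of those $u$ for which $fu=\sigma v$ with a constant $v$. Let $v(u)$ be the shortest such vector. We set $u^{tr}\Lambda u=\lambda_H|v(u_0)|^2$, where $u_0$ is the orthogonal projection of $u$ onto $\ker\Sigma$.

\smallskip
\emph{If $H<\frac12$,} let $E_1$ be the span of all the spaces $\ker\sigma(x)$. Let $\bar g$ be the matrix $\E g(\oX_0)$ with its columns projected onto $E_1^\perp$. Then $\Lambda=\lambda_H\bar g^{tr}\bar g$ and
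\begin{equation}\label{S-}
u^{tr}\Sigma u=\sup\big\{2\,\E\big[\xi\cdot(g(\oX_0)-\bar g)u\big]-\cE(\xi):\ \xi\in\mathcal L,\ \Pi(\oX_0)\xi=0\big\}.
\end{equation}

We need two facts that relate $[\cdot]$ to $\cE$. First, if $\cE(\xi)<\infty$, then
\begin{equation}\label{lln}
T^{-1}\big[(\xi\circ\tau_\cdot)\one_{[0,T]}\big]_\R^2\to\cE(\xi)\quad\text{in }L^1 .
\end{equation}
Indeed, pairs $(t,r)$ with one point outside $[0,T]$ contribute $O(T^{1-2\nu})$ in mean to the double integral. For the other pairs, apply the ergodic theorem at each fixed lag and then dominated convergence. The same splitting, with Lemma \ref{l.lyap} and Minkowski's inequality, gives
\begin{equation}\label{mom}
\big\|[g(X)\one_{[0,T]}]_\R^2\big\|_{L^q}\le C_qT,\qquad T\ge1,\ q\ge1,
\end{equation}
and likewise for $\oX$. The second fact is a lower bound.

\begin{lemma}\label{l.avg}
Let $A,y,F$ be continuous functions of polynomial growth. Suppose that $|\E[\xi\cdot F(\oX_0)]|\le C\cE(\xi)^{1/2}$ on $\mathcal L$. Let $\xi^T$ be $\oX$-measurable random functions on intervals $J^T$ of length $T+o(T)$. Assume that $A(\oX_t)\xi^T_t=y(\oX_t)$ on $J^T$, and that
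\[
\E[\xi^T]^2_{J^T}\le CT,\qquad\E\|\xi^T\|^2_{L^2(J^T)}\le CT^{1+2\nu}.
\]
Then
\[
\liminf_{T\to\infty}\frac1T\,\E\Big([\xi^T]^2_{J^T}-2\int_{J^T}\xi^T_t\cdot F(\oX_t)dt\Big)\ge\inf\big\{\cE(\xi)-2\E[\xi\cdot F(\oX_0)]\big\},
\]
where the infimum is over $\xi\in\mathcal L$ with $A(\oX_0)\xi=y(\oX_0)$.
\end{lemma}

\begin{proof}
By stationarity we may take $J^T=[0,T]$. The average $\bar\xi^T=T^{-1}\int_0^T\xi^T_t\circ\tau_{-t}\,dt$ satisfies the constraint, and
\[
\E[\bar\xi^T\cdot F(\oX_0)]=T^{-1}\E\int_0^T\xi^T_t\cdot F(\oX_t)dt .
\]
For $r\le T$,
\[
\bar\xi^T\circ\tau_r-\bar\xi^T=\frac1T\int_0^{T-r}(\xi^T_{t+r}-\xi^T_t)\circ\tau_{-t}\,dt+\epsilon_r ,
\]
where $\epsilon_r$ consists of two integrals over intervals of length $r$. By the Cauchy--Schwarz inequality, $\E|\epsilon_r|^2\le CrT^{2\nu-1}$. The first term has second moment at most $T^{-1}\E\int_0^{T-r}|\xi^T_{t+r}-\xi_t^T|^2dt$. For $r>T$ we use $\E|\bar\xi^T|^2\le CT^{2\nu}$.

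Integrating in $r$ shows two things. The energies $\cE(\bar\xi^T)$ are bounded. For each $r_0$, the part of $\cE(\bar\xi^T)$ coming from $r\le r_0$ is at most $T^{-1}\E[\xi^T]^2_{[0,T]}+o(1)$.

Regard $\nabla\xi=(\xi\circ\tau_r-\xi)_{r>0}$ as an element of the $L^2$ space in which $\|\nabla\xi\|^2=\cE(\xi)$. Along a sequence realizing the lower limit, extract a weak limit $\Xi$ of $\nabla\bar\xi^T$. By weak lower semicontinuity, first for fixed $r_0$ and then letting $r_0\to\infty$, we get $\|\Xi\|^2\le\liminf T^{-1}\E[\xi^T]^2_{[0,T]}$ along this sequence. The linear term is a bounded functional of $\nabla\xi$, so it passes to the limit. Finally, the constrained $\nabla\xi$ form a convex set, so $\Xi$ belongs to its norm closure. The claim follows.
\end{proof}

\begin{prop}\label{p.info}
The matrices $\Sigma$ and $\Lambda$ are well defined, $\Sigma+\Lambda$ is invertible, and $J_T^{-1/2}I_TJ_T^{-1/2}\to\mathrm{Id}$ in probability.
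\end{prop}

\begin{proof}
For $H=\frac12$ this is the ergodic theorem. Otherwise put $t_0=T^{1/2-\nu}$ and $J^T=[t_0,T]$. By \eqref{tv}, we can couple $X$ with $\oX$ so that they coincide on $[t_0,\infty)$ on an event $\Omega_T$, whose complement has probability smaller than any power of $T^{-1}$.

\medskip
\emph{Case $H>\frac12$.} Fix $u$, and let $\Sigma(u)$ be the right-hand side of \eqref{S+}. It is finite, as the choice $\xi=g(\oX_0)u$ shows. Let $\xi$ be admissible in \eqref{S+}. On $\Omega_T$, the function equal to $g(X_t)u$ on $[0,t_0)$ and to $\xi\circ\tau_t$ on $J^T$ is admissible in the definition of $I_T$. By \eqref{lln} and \eqref{mom},
\[
T^{-1}u^{tr}I_Tu\le\cE(\xi)+o_\PP(1).
\]
Moreover, $T^{-1}I_T$ is uniformly integrable by \eqref{mom}.

Conversely, the minimizer $\vp=Pgu$ satisfies $[\vp]^2_{[0,T]}\le u^{tr}I_Tu$. By scaling, it also satisfies $\|\vp\|^2_{L^2(0,T)}\le CT^{2\nu}u^{tr}I_Tu$. Apply Lemma \ref{l.avg} with $F=0$ to
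\[
\xi^T=\E\big[\vp\one_{\Omega_T}+g(\oX)u\one_{\Omega_T^c}\,\big|\,\oX\big].
\]
With Jensen's inequality, this gives $\liminf T^{-1}\E\,u^{tr}I_Tu\ge\Sigma(u)$. The two bounds imply that $T^{-1}u^{tr}I_Tu\to\Sigma(u)$ in $L^1$. In particular, $\Sigma(u)$ is a quadratic form.

If $fu=\sigma v$ with $v$ constant, then $\Sigma(u)=0$. Conversely, let $\xi_n$ be admissible with $\cE(\xi_n)\to0$. On $[0,L]$, the path $\xi_n\circ\tau_t$ minus its average tends to zero in $L^2$, in probability. Hence $f(\oX_\cdot)u$ belongs to the finite dimensional space $\{\sigma(\oX_\cdot)v:v\in\R^d\}$ of functions on $[0,L]$. The suitable vectors $v$ form non-empty affine spaces, which decrease with $L$. So one $v$ works for all $L$. The path of $\oX$ is dense in $\R^m$, and therefore $fu=\sigma v$ everywhere. The linear independence of the columns of $f$ now shows that $\Sigma+\Lambda$ is invertible.

It remains to treat $\ker\Sigma$ and the cross terms. Let $E_0=\bigcap_x\ker\sigma(x)$. We claim that, almost surely, the following holds for every sequence $T\to\infty$. If $\kappa_T$ is bounded in $\cH_1$, takes values in $E_0^\perp$, and satisfies $(1-\Pi(X_{T\cdot}))\kappa_T\to0$ in $L^2(0,1)$, then $\kappa_T\to0$ weakly in $\cH_1$. Indeed, the embedding $\cH_1\subset L^2(0,1)$ is compact. By the ergodic theorem, $1-\Pi(X_{T\cdot})$ converges weak-$*$ to $1-\E\Pi(\oX_0)$, and this matrix is invertible on $E_0^\perp$. So every limit point of $\kappa_T$ is zero.

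Let $u\in\ker\Sigma$ and $v=v(u)\in E_0^\perp$, so that $Pgu=Pv$. Elements of $\cN^\perp$ take values in $E_0^\perp$, and hence so does $Qv=v-Pv$. The claim applies to $\kappa_T=(Qv)(T\cdot)$, and yields $\|Qv\|_T^2=\langle v,Qv\rangle_T=o(T^{2-2H})$. Thus
\[
T^{2H-2}u^{tr}I_Tu\to\lambda_H|v|^2 .
\]
For any $u'$, put $\kappa_T=T^{1/2-H}(Pgu')(T\cdot)$. Then $\|\kappa_T\|_1^2=T^{-1}u'^{tr}I_Tu'$ converges in probability, and $(1-\Pi(X_{T\cdot}))\kappa_T=T^{1/2-H}g(X_{T\cdot})u'\to0$. Applying the claim along subsequences, we get
\[
u^{tr}I_Tu'=\langle v,Pgu'\rangle_T=o_\PP(T^{3/2-H}).
\]
Since $J_T$ is block diagonal with respect to $\ker\Sigma\oplus(\ker\Sigma)^\perp$, these estimates prove the proposition for $H>\frac12$.

\medskip
\emph{Case $H<\frac12$.} By full support, $\E\Pi(\oX_0)$ is invertible on $E_1$. So there is a constant matrix $v$ such that $\tilde g=g-\bar g-\Pi v$ has mean zero under the law of $\oX_0$. Constants in $E_1^\perp$ are orthogonal to $\cN$. Hence $Pg=P\tilde g+\bar g$ and
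\begin{equation}\label{three}
u^{tr}I_Tu=\|P\tilde gu\|_T^2+2\langle\bar gu,\tilde gu\rangle_T+T^{2-2H}u^{tr}\Lambda u .
\end{equation}

Put $F=\tilde gu$. It may replace $(g-\bar g)u$ in \eqref{S-}. By \eqref{cov}, $F(\oX_t)$ has a bounded spectral density, so $\int|\lambda|^{-2\nu}\mu_F(d\lambda)<\infty$. Therefore $|\E[\xi\cdot F(\oX_0)]|\le C\cE(\xi)^{1/2}$, and the right-hand side $\Sigma(u)$ of \eqref{S-} is finite. Again by \eqref{cov},
\[
\E\|PF(X)\|_T^2\le\E\|F(X)\one_{[0,T]}\|_\R^2=C\iint_{[0,T]^2}\frac{\E[F(X_t)\cdot F(X_r)]}{|t-r|^{2H}}\,dt\,dr\le CT .
\]

Formula \eqref{dual} holds with $F(X)$ in place of $gu$. On $\Omega_T$, insert into it $c=(\xi\circ\tau_\cdot)\one_{J^T}$, with $\xi$ admissible in \eqref{S-}. The ergodic theorem and \eqref{lln} give
\[
T^{-1}\|PF(X)\|_T^2\ge2\E[\xi\cdot F(\oX_0)]-\cE(\xi)+o_\PP(1).
\]

Conversely, the maximizer $c$ in \eqref{dual} satisfies $\|c\|_\HH=\|PF(X)\|_T$. By scaling, $\|c\|_{L^2}\le CT^\nu\|c\|_\HH$. Put $\xi^T=\E[c\one_{\Omega_T}\,|\,\oX]$ on $J^T$. The parts of $\E(c,F(X))$ that come from $[0,t_0]$ and from $\Omega_T^c$ are $O(T^{\nu+1/2}t_0^{1/2})=o(T)$. By Jensen's inequality,
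\[
\E\|PF(X)\|_T^2=\E\big(2(c,F(X))-\|c\|_\HH^2\big)\le\E\Big(2\int_{J^T}\xi^T_t\cdot F(\oX_t)dt-[\xi^T]^2_{J^T}\Big)+o(T).
\]
Lemma \ref{l.avg} gives $\limsup T^{-1}\E\|PF(X)\|_T^2\le\Sigma(u)$. With the lower bound in probability, this yields $T^{-1}\|P\tilde gu\|_T^2\to\Sigma(u)$ in $L^1$. In particular, $\Sigma(u)$ is a quadratic form.

Suppose $\Sigma(u)=0$. Testing \eqref{S-} with small multiples of $((1-\Pi)(g-\bar g))(\oX_0)u$ shows that this vector vanishes, so $fu=\sigma\bar gu$. Hence $\bar gu\ne0$ unless $u=0$. Thus $\Sigma+\Lambda$ is invertible, and $J_T\ge cT\,\mathrm{Id}$ for $T\ge1$.

Finally, let $w_T=\cR^{-1}1$ on $[0,T]$. Then $\langle\bar gu,\tilde gu\rangle_T=\bar gu\cdot\int_0^Tw_T(t)\tilde g(X_t)u\,dt$. By \eqref{cov}, the integral has $L^2(\Omega)$ norm at most
\[
C|u|\,\|w_T\|_{L^2}\le C|u|\,T^\nu\|1\|_T=C|u|\,T^{3/2-2H}.
\]
Since $u^{tr}J_Tu\ge cT^{3/2-H}|\bar gu|\,|u|$, the middle term of \eqref{three} is $O_\PP(T^{-H})\,u^{tr}J_Tu$, uniformly in $u$. This completes the proof.
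\end{proof}

\subsection{End of the proof}

Put $Y_t=S_t-I_t\theta$, so that $\hat\theta_T-\theta=I_T^{-1}Y_T$. By Theorem \ref{t1}, $Y$ is a continuous local martingale with bracket $I$.

\medskip
\noindent\emph{Proof of (i).} Testing \eqref{dual} with multiples of $gu\one_{[0,n]}$ gives
\[
u^{tr}I_nu\ge\Big(\int_0^n|g(X_t)u|^2dt\Big)^2\Big/\|gu\one_{[0,n]}\|_\HH^2 .
\]
The matrix $\E g^{tr}g(\oX_0)$ is invertible, by full support and the linear independence of the columns of $f$. So, almost surely, the numerator is at least $cn^2|u|^4$ for all $u$ and all large $n$.

All $L^q$ norms of $\|g\one_{[0,n]}\|_\HH^2$ are $O(n^{\max(1,2H)})$. For $H<\frac12$ this is \eqref{mom}. For $H\ge\frac12$ it follows from $\|c\|_\HH\le Cn^a\|c\|_{L^2(0,n)}$. By the Borel--Cantelli lemma and the monotonicity of $I$, the least eigenvalue $\lambda_T$ of $I_T$ satisfies
\[
\lambda_T\ge T^{\min(1,2-2H)-\varepsilon}\quad\text{for large }T,
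\]
almost surely, for each $\varepsilon>0$. Likewise, $\E\operatorname{tr}I_n\le\E\|g\|_n^2\le Cn^2$ gives $\log\det(1+I_T)=O(\log T)$ almost surely.

We now use the method of mixtures \cite{PKL}. Integrating $\exp(u^{tr}Y_t-\frac12u^{tr}I_tu)$ against the standard Gaussian law in $u$ shows that
\[
\det(1+I_t)^{-1/2}\exp\big(\tfrac12Y_t^{tr}(1+I_t)^{-1}Y_t\big)
\]
is a positive supermartingale. It is therefore almost surely bounded. Once $\lambda_T\ge1$, we obtain
\[
|\hat\theta_T-\theta|^2\le2\lambda_T^{-1}\,Y_T^{tr}(1+I_T)^{-1}Y_T=O(\lambda_T^{-1}\log T)\to0 .
\]

\noindent\emph{Proof of (ii).} The first assertion is Proposition \ref{p.info}. By the central limit theorem for continuous local martingales, $J_T^{-1/2}Y_T$ converges in law to $\zeta$. Moreover,
\[
J_T^{1/2}(\hat\theta_T-\theta)=\big(J_T^{-1/2}I_TJ_T^{-1/2}\big)^{-1}J_T^{-1/2}Y_T=J_T^{-1/2}Y_T+o_\PP(1).
\]

\noindent\emph{Proof of (iii).} Let $u_T\to u$ and $\theta_T=\theta+J_T^{-1/2}u_T$. By Theorem \ref{t1} and part (ii),
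\[
\log\frac{d\PP_{\theta_T}}{d\PP_\theta}\Big|_{\cX_T}=u^{tr}J_T^{-1/2}Y_T-\tfrac12|u|^2+o_\PP(1).
\]
This is the LAN property. The lower bound is then the H\'ajek--Le Cam local asymptotic minimax theorem \cite[Chapter 8]{vdV}. By Le Cam's third lemma, $J_T^{1/2}(\hat\theta_T-\theta_T)$ converges in law to $\zeta$ under $\PP_{\theta_T}$, for every convergent family $u_T$. Hence the risk of $\hat\theta_T$ tends to $\E L(\zeta)$ uniformly on $\{|J_T^{1/2}(\theta'-\theta)|\le r\}$, for each $r$. Theorem \ref{t2} is proved. \qed

\end{document}
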